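# Modulation instability in a synthetic magnetic field: gauge shear arrests the growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve analytically the modulation instability problem for the two-dimensional focusing nonlinear Schrödinger equation in a uniform synthetic magnetic field that is switched on suddenly. Simulations have shown that the gauge deforms the instability region. We prove that it also decides whether the uniform state is unstable at all. After an exact change of variables, a linear gauge enters through one number, its shear $\sigma$. For $\sigma=0$, as in the symmetric gauge, the gain is unbounded. For $\sigma>0$, as in the Landau gauges, every mode has a finite total gain, whose exponent we find. The uniform density is then nonlinearly stable until the flow focuses. For wide wavepackets we derive the response in an arbitrary smooth gauge. We also exhibit packets of arbitrarily large norm that collapse within half a cyclotron period in the symmetric gauge, but survive many periods in a Landau gauge and are stable at every wavevector.

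## I. Introduction

Modulation instability (MI) is the exponential growth of weak ripples on a uniform nonlinear wave. It breaks up optical beams and water waves [1,2] and produces soliton trains in attractive condensates [3]. Both light and cold atoms can now be subjected to synthetic magnetic fields [4,5]. Switching on such a field delivers an electric kick, so different vector potentials describe different experiments [6].

Lelas *et al.* [7] studied the effect of this kick on MI in the nonlinear Schrödinger equation (NLSE). They simulated a Thomas-Fermi packet at one field strength and mapped its response at one time. The instability region was circular in the symmetric gauge and elliptical in the Landau gauges. They did not carry out a plane-wave analysis, since plane waves are not stationary in the field.

Several earlier results bear on this problem. Scaling transformations remove a harmonic potential [8,9]. In one dimension, a decaying nonlinearity limits the total MI gain [10]. Banica and Vega proved stability of the constant solution of the one-dimensional NLSE with coupling $\propto1/t$ [11], and periodic solutions of that equation are analyzed in Ref. [12]. In optics, ellipticity raises the self-focusing threshold [13] and astigmatism suppresses filaments [14]. The special role of focusing at a point is known from Ref. [15], and collapse criteria in a magnetic field are given in Ref. [16].

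In this paper we give an analytical theory of the effect found in Ref. [7]. Section II reviews the symmetric gauge, where known results suffice. Section III reduces every linear gauge to one normal form. In Sec. IV we obtain the instability region and the sharp gain exponent. We then prove nonlinear stability against fully two-dimensional periodic perturbations, at any density. Section V treats finite packets, and Sec. VI concludes.

## II. Modulation instability in the symmetric gauge

We use the model of Ref. [7], with the nonlinear coefficient scaled to $-1$:

$$i\partial_t\psi=(-i\nabla-\mathbf A)^2\psi-|\psi|^2\psi,\qquad \nabla\times\mathbf A=B\hat z,\quad B>0. \tag{1}$$

The initial state $\psi_0$ is the same in all gauges. The cyclotron period is $\pi/B$.

Take $\mathbf A_S=\frac B2(-y,x)$ and write $\psi(\mathbf x,t)=\phi(\mathbf r,t)$, where $\mathbf r$ is $\mathbf x$ rotated counterclockwise by the angle $Bt$. Then

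$$i\partial_t\phi=\left(-\nabla^2+\tfrac14B^2r^2-|\phi|^2\right)\phi. \tag{2}$$

For positive functions $w_1(t),w_2(t)$, the substitution [8,9]

$$\phi=\frac{1}{\sqrt{w_1w_2}}\exp\Big(i\sum_j\frac{\dot w_jr_j^2}{4w_j}\Big)\,u(y_1,y_2,t),\qquad y_j=\frac{r_j}{w_j}, \tag{3}$$

preserves the $L^2$ norm and gives

$$i\partial_tu=\sum_j\Big[-\frac{\partial_j^2}{w_j^2}+\frac{w_j(\ddot w_j+B^2w_j)}{4}\,y_j^2\Big]u-\frac{|u|^2u}{w_1w_2}. \tag{4}$$

With $w_j=\cos Bt$ and $s=\tan(Bt)/B$, this is the free NLSE. The interval $0\le t<\pi/2B$ corresponds to $0\le s<\infty$.

The uniform state of density $g$ becomes $u=\sqrt g\,e^{igs}$. We multiply it by $1+\delta(a+ib)\cos(\mathbf k\cdot\mathbf y)$, so that $2\delta a$ is the density contrast. To first order in $\delta$,

$$\partial_sa=Kb,\qquad \partial_sb=(2g-K)a, \tag{5}$$

with $K=k^2$. The gain is unbounded for $0<k^2<2g$. The instability is also nonlinear: Akhmediev breathers [17] take arbitrarily small periodic perturbations to a contrast of order one.

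A localized packet collapses at finite $s$ if $\|\nabla\psi_0\|_2^2<\frac12\|\psi_0\|_4^4$, by the virial identity [16,18].

## III. General linear gauges: What does the kick change?

Every homogeneous linear gauge has the form $\mathbf A=\mathbf A_S+\frac12S\mathbf x$, with $S$ a real symmetric matrix. Let $\beta_1\ge\beta_2$ be its eigenvalues and $\mathbf e_1,\mathbf e_2$ its axes. We call

$$\sigma=\beta_1-\beta_2=2\sqrt{(\partial_xA_x-\partial_yA_y)^2+(\partial_xA_y+\partial_yA_x)^2} \tag{6}$$

the *shear* of the gauge. The Landau gauge $(-By,0)$ has $\beta_{1,2}=\pm B$, $\sigma=2B$ and $\mathbf e_{1,2}=(1,\mp1)/\sqrt2$. In the gauge $(0,Bx)$ the two axes are exchanged. From now on, indices 1 and 2 refer to these axes.

Writing $\psi=e^{i\mathbf x\cdot S\mathbf x/4}\phi(\mathbf r,t)$ gives Eq. (2) again, now with $\phi(0)=e^{-i\mathbf r\cdot S\mathbf r/4}\psi_0$. We choose

$$w_j=\cos Bt-\frac{\beta_j}{B}\sin Bt,\qquad s=\int_0^t\frac{dt'}{w_1w_2}. \tag{7}$$

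Then $u(0)=\psi_0$, and the potential in Eq. (4) vanishes. The Wronskian $w_1\dot w_2-\dot w_1w_2$ equals $\sigma$, so $w_2/w_1=e^{\sigma s}$. Equation (1) is therefore exactly equivalent to

$$i\partial_su=-e^{\sigma s}\partial_1^2u-e^{-\sigma s}\partial_2^2u-|u|^2u,\qquad u(0)=\psi_0. \tag{8}$$

The half-line $s\ge0$ corresponds to $0\le t<t_*$, where $t_*<\pi/B$ is the first zero of $w_1$.

A uniform state thus stays uniform, with density $g/(w_1w_2)$. At $t_*$ it focuses to a point if $\sigma=0$ and to a line if $\sigma>0$. All gauges with $\sigma=0$ behave as in Sec. II. In general, Eq. (5) holds with

$$K(s)=k_1^2e^{\sigma s}+k_2^2e^{-\sigma s}. \tag{9}$$

## IV. Modulation instability in gauges with shear

Throughout this section $\sigma>0$. We set $z=\sigma s$ and $\lambda=g/\sigma$.

### A. Instability region and total gain

With $f(z)=(k_1^2e^z+k_2^2e^{-z})/g$, Eq. (5) reads

$$a'=\lambda fb,\qquad b'=\lambda(2-f)a. \tag{10}$$

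Define the total gain $G(\mathbf k)$ as the supremum of $|a(z)|$ over $z\ge0$ and over unit initial vectors $(a,b)$. Write $x_+=\max(x,0)$.

*For every $\mathbf k\ne0$ and $\lambda>0$ the gain is finite. As $\lambda\to\infty$ at fixed $\mathbf k/\sqrt g$,*

$$\ln G=\lambda I(\mathbf k)+O(\ln\lambda),\qquad I(\mathbf k)=\int_0^\infty\sqrt{f\,(2-f)_+}\;dz. \tag{11}$$

For the upper bound, put

$$\epsilon=(1+\lambda)^{-2},\qquad \omega=\frac{f}{\max(|2-f|,\epsilon)},\qquad Q=a^2+\omega b^2.$$

Then $Q'=2\lambda ab[f+\omega(2-f)]+\omega'b^2$. Since $2|ab|\le Q/\sqrt\omega$,

$$Q'/Q\le2\lambda\sqrt{f(2-f)_+}+4\cdot\mathbf 1_{|f-2|<\epsilon}+(\omega'/\omega)_+. \tag{12}$$

The function $f$ is an exponential or a multiple of a shifted hyperbolic cosine. It therefore spends a bounded time in $(1,3)$, and the middle term has a bounded integral.

The weight satisfies $\omega\le3/\epsilon$ and increases on at most two intervals:

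- While $f$ falls toward $2+\epsilon$, starting from $\omega\ge1$.
- While $f$ rises toward $2+\epsilon$, starting from $\omega\ge\frac12\min f$. This requires $k_1\neq0$, so that $\min f>0$.

Also $Q(0)\le3/\epsilon$. Integrating Eq. (12) gives $G\le C(1+\lambda)^3e^{\lambda I}$, with $C$ depending only on $\mathbf k/\sqrt g$.

For the lower bound we may assume $I>0$, since $G\ge1$. By convexity, $\{z\ge0:f<2\}$ is an interval. Call its left end $z_1$, and consider the solution with $a(z_1)=b(z_1)=1$.

If $z_1>0$, then $\omega\ge1$ on $[0,z_1]$, so Eq. (12) bounds the propagator over this range by $C(1+\lambda)^3$. The propagator has unit determinant, so its inverse obeys the same bound. Our solution thus has initial norm at most $C(1+\lambda)^3$.

While $f<2$, both $a$ and $b$ increase, and

$$(ab)'=\lambda[fb^2+(2-f)a^2]\ge2\lambda\sqrt{f(2-f)}\,ab,\qquad b\le[1+2\lambda(z-z_1)]\,a.$$

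If $k_1\ne0$, we evaluate these at the right end of the interval. If $k_1=0$, we take $z=z_1+2\ln\lambda$, where the omitted part of $\lambda I$ is at most 4. In both cases $a\ge e^{\lambda I-O(\ln\lambda)}$, which proves Eq. (11).

The exponent is positive exactly when $f<2$ somewhere on $z\geq0$. The instability region is therefore

$$\Omega=\{0<k^2<2g\}\ \cup\ \{|k_1|<|k_2|,\ |k_1k_2|<g\}. \tag{13}$$

It consists of the usual disk and two infinite hyperbolic spikes. Arbitrarily short waves along $\mathbf e_2$ are amplified, because they drift into the unstable band.

To find the largest exponent, let $\mu=2|k_1k_2|/g\in(0,2)$, so that $f=\mu\cosh(z-z_c)$ for some $z_c$. Extending the integral to all real $z$ gives

$$I\le2\int_\mu^2\sqrt{\frac{f(2-f)}{f^2-\mu^2}}\,df\le2\int_\mu^2\sqrt{\frac{2-f}{f-\mu}}\,df=\pi(2-\mu).$$

The first inequality is an equality in the spikes outside the disk. The first integral tends to $2\pi$ as $\mu\to0$. On the axes, $f$ is monotone and $I\le\pi$. Hence

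$$\sup_{\mathbf k}I(\mathbf k)=2\pi. \tag{14}$$

In a Landau gauge, the gain of a given mode is thus at most $e^{\pi g/B}$, up to powers of $g/B$. The constant $\pi$ cannot be lowered.

Equation (5) also accounts for the finite-time maps of Ref. [7]. Take $\mathbf k=\sqrt g(\cos\vartheta,\sin\vartheta)$ and $(a,b)=(1,0)$ initially. At fixed $s$, first-order perturbation theory gives

$$a=\cosh gs+\frac{\sigma\cos2\vartheta}{2g}\,(gs\cosh gs-\sinh gs)+O(\sigma^2).$$

The response is enhanced along $\mathbf e_1$ and reduced along $\mathbf e_2$. In the gauge $(-By,0)$, Ref. [7] indeed finds maxima at $(k_x,k_y)\approx\pm(0.55,-0.55)$ and dips near $\pm(0.75,0.75)$.

As a rough estimate, freezing $K$ at $s/2$ gives an ellipse with axis ratio $\sqrt{w_2/w_1}$. This is 1.38 for the values $B=0.1$, $t=3$ used there. The reported points have the ratio 1.36.

### B. Nonlinear stability

Finite linear gain does not by itself imply stability, because nonlinear phases keep accumulating and feed short waves along $\mathbf e_2$. After rescaling $\mathbf y$, the field $v=u/\sqrt g$ obeys

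$$\partial_zv=-i\mathcal Kv+i\lambda|v|^2v,\qquad \mathcal K=-e^z\partial_1^2-e^{-z}\partial_2^2. \tag{15}$$

We take $v$ periodic on a rectangle with sides along $\mathbf e_1,\mathbf e_2$. This allows any single wavevector, and all the modulations used in Ref. [7].

*For every $\lambda>0$ and every rectangle there are $\delta_0,C>0$ with the following property. If $v(0)$ is smooth and $\delta=\|v(0)-1\|_{H^2}\le\delta_0$, the solution exists for all $z\geq 0$ and*

$$\sup_{z\ge0}\big\||v|^2-1\big\|_\infty\le C\delta. \tag{16}$$

Thus the density contrast of $\psi$ remains $O(\delta)$ on all of $[0,t_*)$.

If $v$ depends on $y_1$ alone, the time variable $e^z$ turns Eq. (15) into the equation of Refs. [11,12]. From Ref. [11] we borrow the use of a weighted quadratic form and of a normalized energy. The new task is to control the direction $y_2$, in which dispersion disappears. Below, constants depend only on $\lambda$ and the rectangle.

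**A slowly growing quadratic form.** Linearization about $e^{i\lambda z}$ gives

$$\partial_zp=-i\mathcal Kp+i\lambda(p+\bar p). \tag{17}$$

Write $p=a+ib$ with real functions $a,b$. A Fourier mode on which $\mathcal K=\kappa(z)$ obeys $a'=\kappa b$ and $b'=(2\lambda-\kappa)a$, with $|\kappa'|\le\kappa$.

Put $c=1/60$, $\nu=2c/(1+2\lambda)$ and $\kappa_*=1+2\lambda/c$. Define

$$q=\begin{cases}|a|^2+\nu^2|b|^2,&\kappa\le\nu^2,\\ (1-2\lambda/\kappa)|a|^2+|b|^2,&\kappa\ge\kappa_*.\end{cases}$$

Direct differentiation gives $q'\le2cq$ in both ranges. In between we interpolate the two coefficients smoothly and positively, so that $q'\le C_0q$ there for some $C_0>0$. We then multiply $q$ by $(\hat\kappa/\kappa_*)^{C_0}$, where $\hat\kappa$ is the point of $[\nu^2,\kappa_*]$ nearest to $\kappa$.

Beyond some fixed time $z_0$, all modes that depend on $y_1$ have $\kappa\ge\kappa_*$. The other modes have $\kappa'=-\kappa$, so the extra factor cancels the growth in the intermediate range.

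Summing over modes yields a form $Q$ that is uniformly equivalent to $\|p\|_2^2$. It satisfies $Q'\le2cQ$ along Eq. (17) for $z\ge z_0$. Moreover,

$$Q=\|p\|_2^2+\operatorname{Re}(p,Rp),\qquad\|(1+\mathcal K)R\|\le C, \tag{18}$$

where $R$ acts on $a$ and $b$ by real Fourier multipliers.

**Slow growth of derivatives.** On $[0,z_0]$, continuous dependence on the data gives $\|v-e^{i\lambda z}\|_{H^2}\le C\delta$. Let $\langle\cdot\rangle$ denote the average over $y_1$, and set

$$m=\langle v\rangle=|m|e^{i\theta},\qquad \tilde v=v-m,\qquad D=\|\nabla v\|_{H^1}.$$

For a small $\eta$ to be fixed, consider the maximal interval starting at $z_0$ on which

$$\big\||m|-1\big\|_\infty+\|\tilde v\|_\infty\le\eta,\qquad D\le\eta e^{z/4}. \tag{19}$$

A spatial derivative $h$ of $v$ obeys

$$\partial_zh=-i\mathcal Kh+i\lambda(2|v|^2h+v^2\bar h)+J.$$

Here $J=0$ for first derivatives, and $|J|\le C|\nabla v|^2$ for second derivatives.

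Averaging Eq. (15) gives $\partial_z\theta=\lambda+e^{-z}\operatorname{Re}(\partial_2^2m/m)+O(\eta)$. Therefore $p=e^{-i\theta}h$ obeys Eq. (17) with three additional terms: $e^{-i\theta}J$, a term bounded by $C\eta|p|$, and $iVp$, where

$$V=e^{-z}\left[2i(\partial_2\theta)\partial_2+i\partial_2^2\theta-(\partial_2\theta)^2-\operatorname{Re}(\partial_2^2m/m)\right].$$

The coefficients depend only on $y_2$. They satisfy $\|\partial_2\theta\|_\infty+\|\partial_2^2m\|_2\le CD$ and $\|\partial_2^2\theta\|_2\le C(D+D^2)$.

For $p_1=(1+\mathcal K)^{-1}p$ we have $\|\partial_2p_1\|_2\le e^{z/2}\|p\|_2$. Sobolev's inequality in $y_2$ then gives $\sup_{y_2}\langle|p_1|^2\rangle^{1/2}\le Ce^{z/4}\|p\|_2$. Consequently

$$\|V(1+\mathcal K)^{-1}\|\le C\left[e^{-z/2}D+e^{-3z/4}(D+D^2)\right]\le C\eta.$$

Since $V$ is symmetric, it does not change $\|p\|_2^2$. By Eq. (18), its contribution to $Q'$ is at most $C\eta Q$. We obtain

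$$(\sqrt Q)'\le(c+C\eta)\sqrt Q+C\|J\|_2. \tag{20}$$

For small $\eta$ this gives $\|\nabla v\|_2\le C\delta e^{2cz}$. For second derivatives we apply the Gagliardo-Nirenberg inequalities separately to $\tilde v$ and to the one-variable function $m$:

$$\begin{aligned}\|\nabla v\|_4^2&\le C\|\tilde v\|_\infty\|\nabla^2v\|_2+C\|\partial_2m\|_2^{3/2}\|\partial_2^2m\|_2^{1/2}\\&\le C\eta\|\nabla^2v\|_2+C\eta^{-1}\|\nabla v\|_2^3.\end{aligned}$$

We insert this into Eq. (20), summed over second derivatives. Fixing $\eta$ small enough and taking $\delta^2\le\eta$, we find

$$D\le C\delta e^{6cz}=C\delta e^{z/10}. \tag{21}$$

**Conservation laws along lines.** Let $\rho=|v|^2$ and $Z=\delta e^{z/10}$. The mean of $\rho-1$ is conserved and is $O(\delta)$. Equation (21) and Sobolev's inequality therefore give $\|\rho-1\|_\infty\le CZ$ and $\sup_{y_2}\langle|\partial_1v|^2\rangle\le CZ^2$.

On each line $y_2=\text{const}$, define

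$$n=\langle\rho-1\rangle,\qquad E=\Big\langle|\partial_1v|^2-\tfrac\lambda2e^{-z}(\rho-1)^2\Big\rangle.$$

The one-dimensional part of Eq. (15) conserves both quantities, apart from the explicit $z$ dependence of $E$. Hence

$$\partial_zn=-2e^{-z}\partial_2\operatorname{Im}\langle\bar v\,\partial_2v\rangle,$$

$$\partial_zE=\tfrac\lambda2e^{-z}\langle(\rho-1)^2\rangle-2e^{-z}\partial_2\operatorname{Im}\langle\partial_1\bar v\,\partial_1\partial_2v\rangle+2\lambda e^{-2z}\operatorname{Im}\langle(\rho-1)\bar v\,\partial_2^2v\rangle.$$

As functions of $y_2$, they satisfy

$$\|n\|_{H^1}+e^z\|\partial_zn\|_{H^{-1}}\le CZ,\qquad\|E\|_{H^1}+e^z\|\partial_zE\|_{H^{-1}}\le CZ^2.$$

We apply the inequality $\|\cdot\|_\infty\le C\|\cdot\|_{H^{-1}}^{1/4}\|\cdot\|_{H^1}^{3/4}$ to their increments within $j\le z\le j+1$. The increments are bounded by $C\delta e^{-3j/20}$ and $C\delta^2e^{-j/20}$, respectively. Both bounds are summable, so $|n|\le C\delta$ and $|E|\le C\delta^2$.

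It follows that $\langle|\partial_1v|^2\rangle\le C\delta^2+Ce^{-z}Z^2\le C\delta^2$. Thus $\|\tilde v\|_\infty\le C\delta$, and $|m|^2=1+n-\langle|\tilde v|^2\rangle=1+O(\delta)$.

For small $\delta$, these bounds and Eq. (21) strictly improve Eq. (19). The $H^2$ norm stays finite, so the solution and the bounds extend to all $z$. This proves Eq. (16).

The contrast with Sec. II is not caused by a shorter evolution time. The gauge with $\beta_1=0$, $\beta_2=-\sigma$ has the same $t_*=\pi/2B$ as the symmetric gauge, and it is stable for every $\sigma>0$. When $\lambda$ is large, however, Eq. (11) allows a very large transient gain. That transient is what the simulations of Ref. [7], with $\lambda=5$ at the packet center, display.

## V. Modulation instability of finite wavepackets

In this section $F$ is a smooth, rapidly decreasing profile, and $L$ is the width of the packet.

### A. Response in an arbitrary smooth gauge

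Let $\mathbf A=\mathbf A_S+L(\nabla\chi)(\mathbf x/L)$, where all derivatives of $\chi$ of order two and higher are bounded. This includes the linear gauges. At each point $\mathbf Y=\mathbf x/L$, the matrix $S=2\nabla\nabla\chi(\mathbf Y)$ defines local values of $w_j$, $\sigma$, $s$ and $t_*$.

Take $\psi_0=F(\mathbf x/L)[1+\delta\cos(\mathbf k\cdot\mathbf x)]$ with $\mathbf k\neq0$. The diagnostic $\Gamma_{\mathbf k}(t)$ of Ref. [7] is the $L^2$ distance between the perturbed and unperturbed densities.

*For every $t<\inf_{\mathbf Y}t_*$,*

$$\lim_{L\to\infty}\lim_{\delta\to0}\frac{\Gamma_{\mathbf k}(t)^2}{\delta^2L^2}=2\int\frac{|F(\mathbf Y)|^4\,a(t,\mathbf Y)^2}{w_1w_2}\,d^2Y. \tag{22}$$

*Here $a$ solves Eqs. (5) and (9) with the local shear and axes, with $g=|F(\mathbf Y)|^2$, and with $(a,b)=(1,0)$ initially.*

The derivation uses weakly nonlinear geometric optics [19]. Remove the gauge phase $L^2\chi$, pass to the rotating frame, and put $\mathbf X=\mathbf r/L$ and $\phi=e^{iL^2\Theta}U$. Let $\Theta$ solve

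$$\partial_t\Theta+|\nabla\Theta|^2+\tfrac14B^2X^2=0,\qquad\Theta(0)=-\chi.$$

The rays are $\mathbf X=\mathbf Y\cos Bt-(2/B)\nabla\chi(\mathbf Y)\sin Bt$. Their Jacobian matrix is symmetric, with eigenvalues $w_j$, and is uniformly positive up to the chosen time. Hence $\Theta$ is smooth, with bounded derivatives of order two and higher. The amplitude obeys

$$\partial_tU+2\nabla\Theta\cdot\nabla U+(\nabla^2\Theta)U=iL^{-2}\nabla^2U+i|U|^2U.$$

Without the dispersive term, the unperturbed solution is $U_0=(w_1w_2)^{-1/2}Fe^{i|F|^2s}$. The dispersive term is skew-adjoint and drops out of energy estimates. Gronwall's inequality in $H^2$ then shows that $U$ exists for large $L$, with $\|U-U_0\|_{H^2}=O(L^{-2})$.

Now insert $U_0(a+ib)\cos(L\mathbf k\cdot\mathbf Y)$ into the equation linearized about $U$. The label $\mathbf Y$ is constant along rays, and $|\nabla_{\mathbf X}(\mathbf k\cdot\mathbf Y)|^2=K/(w_1w_2)$. The terms of order one therefore cancel by Eq. (5), leaving a residual $O(L^{-1})$ in $L^2$. Since $U$ is bounded, Gronwall's inequality gives an error of the same order.

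The first-order density change is thus $2\delta|U_0|^2a\cos(L\mathbf k\cdot\mathbf Y)$, up to $O(\delta/L)$ in $L^2(d^2X)$. We square it and use $d^2X=w_1w_2\,d^2Y$. The Riemann-Lebesgue lemma then gives Eq. (22).

### B. Passage through the foci

A finite packet can continue beyond $t_*$. We return to linear gauges and take

$$\psi_0=\frac{\sqrt N}{L}F(\mathbf x/L)\Big[1+\sum_{\mathbf k}c_{\mathbf k}e^{i\mathbf k\cdot\mathbf x}\Big],\qquad\|F\|_2=1,\quad\delta=\sum_{\mathbf k}|c_{\mathbf k}|\le1,$$

with arbitrary wavevectors. Let $\psi^0$ be the solution with $\delta=0$.

If $\sigma=0$, Sec. II shows that $\psi^0$ collapses before $t_*$ whenever

$$N>N_F=2\|\nabla F\|_2^2/\|F\|_4^4. \tag{23}$$

This condition involves neither $L$ nor $B$. For $\sigma>0$, put $\Phi=\sigma L^2/4$. In a Landau gauge $\Phi=BL^2/2$, which is proportional to the flux through the packet.

*There is $c_F>0$, depending only on $F$, with the following property. If $\Phi\ge2$ and the integer $\ell\geq1$ satisfies*

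$$\ell N\le c_F\,\Phi/\ln\Phi, \tag{24}$$

*then $\psi$ and $\psi^0$ exist and remain bounded for $\ell$ cyclotron periods. Throughout that time,*

$$\|\psi(t)-\psi^0(t)\|_2\le2\|\psi(0)-\psi^0(0)\|_2. \tag{25}$$

To prove this, we use Eq. (3) with $w_j$ replaced by the widths

$$W_j=\left[L^2w_j^2+\frac{4\sin^2Bt}{B^2L^2}\right]^{1/2}.$$

They never vanish, and they solve the Ermakov-Pinney equation $\ddot W_j+B^2W_j=4W_j^{-3}$ with $W_j(0)=L$ and $\dot W_j(0)=-\beta_jL$. Equation (4) becomes

$$i\partial_tu=\sum_j\frac{-\partial_j^2+y_j^2}{W_j^2}\,u-\frac{|u|^2u}{W_1W_2},\qquad u(0)=\sqrt NF(\mathbf y)\Big[1+\sum_{\mathbf k}c_{\mathbf k}e^{iL\mathbf k\cdot\mathbf y}\Big]. \tag{26}$$

We measure $u$ in Feichtinger's norm [20],

$$\|u\|_*=\int|(\gamma_{\mathbf q\mathbf p},u)|\,d^2q\,d^2p,\qquad\gamma_{\mathbf q\mathbf p}=e^{i\mathbf p\cdot\mathbf y-|\mathbf y-\mathbf q|^2/2}.$$

Its use for NLSEs is standard [21], and it has three properties that we need:

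- It is unchanged by conjugation, by multiplication with a plane wave, and by the linear flow of Eq. (26). Each of these moves the coherent states $\gamma_{\mathbf q\mathbf p}$ by an isometry of phase space, up to a phase.
- It controls $\|u\|_2$ and $\|u\|_\infty$, as the expansion in coherent states shows.
- It obeys $\|u_1u_2\|_*\le C\|u_1\|_*\|u_2\|_*$. Indeed, a product of two coherent states is a phase-space translate of $e^{-y^2}$ times a factor of modulus at most one.

In particular, $\|u(0)\|_*\le2\sqrt N\|F\|_*$, whatever the wavevectors.

Put $T=\int_0^{\ell\pi/B}dt/(W_1W_2)$. If $N\|F\|_*^2T$ is below an absolute constant, Duhamel's formula for Eq. (26) is a contraction on the ball $\sup_t\|u\|_*\le4\sqrt N\|F\|_*$. Both solutions then exist and are bounded. Gronwall's inequality bounds the growth of their $L^2$ distance by $\exp(CN\|F\|_*^2T)$, which is at most 2 once that constant is small enough.

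It remains to compute $T$. On each period we substitute $\xi=\frac12L^2[B\cot Bt-\frac12(\beta_1+\beta_2)]$ and obtain

$$\frac T\ell=\int_0^\infty\frac{d\xi}{\sqrt{[1+(\xi-\Phi)^2][1+(\xi+\Phi)^2]}}\le\frac{1+2\operatorname{arsinh}\Phi}{\Phi}.$$

The bound follows by splitting the integral at $\xi=2\Phi$. Condition (24) makes $NT$ as small as required, which proves Eq. (25).

For $\sigma=0$ the same integral equals $\pi/2$ for every width. For fixed $N$, the weakening of nonlinear effects at a line focus is in keeping with Ref. [15]. Equation (24) gives an explicit threshold that grows with the flux and is uniform over all modulations.

Now fix any $N>N_F$ and any $\ell$, and take $L$ large. In the symmetric gauge the packet collapses before half a period has elapsed. In either Landau gauge the identical packet survives $\ell$ periods, and no modulation is amplified by more than a factor of two.

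## VI. Conclusion

We have shown that the shear of the vector potential controls MI after a synthetic magnetic field is switched on. Without shear, the gain is unbounded and the uniform state is nonlinearly unstable. With shear, the instability region is given by Eq. (13) and the total gain by Eqs. (11) and (14). The uniform density is then nonlinearly stable up to the focus, at any density. For finite packets, Eq. (22) gives the wide-packet limit of the quantity computed numerically in Ref. [7], in any smooth gauge. Equations (23)–(25) show that the gauge can decide between collapse and stability.

The packet results assume smooth profiles, so they apply to a Thomas-Fermi state only after its edge is smoothed. Passage through the foci is proved only under condition (24), which does not cover the parameters of Ref. [7]. Whether the logarithm in that condition can be removed remains open.
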